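\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,titlesec}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\titleformat{\subsection}[runin]{\normalfont\large\bfseries}{\thesubsection}{0.5em}{}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=*}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\et}{\operatorname{et}}
\newcommand{\one}{\mathbf 1}

\title{Eulerian Orientations, Cycles and Spanning Trees\\ {\large in}\\ Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a $d$-regular pseudograph on $n$ vertices, with $d\ge4$ even. Pauling's estimate for the number $\varepsilon(G)$ of Eulerian orientations of $G$ is $S_d(n)=2^{-dn/2}\binom{d}{d/2}^n$. Srimani, Verstra\"ete and Yang showed that $\log(\varepsilon(G)/S_d(n))$ is at least a constant times the weighted cycle sum $\ell(G)=\sum_C(d-1)^{-|C|}$, and conjectured that it is at most $c_d\,\ell(G)$. We prove this conjecture with $c_d=O(\log d)$, which is the best possible order, and with an absolute constant for simple graphs.

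The proof goes through the number $t(G)$ of spanning trees. For connected $G$ put $\Phi(G)=\log(\sigma_d^n/t(G))$, where $\sigma_d$ is McKay's constant. We show that $\log(\varepsilon(G)/S_d(n))$ is always within an absolute constant factor of $\Phi(G)$, and that
\[
 \log\frac{\varepsilon(G)}{S_d(n)}=\Bigl(\frac12+O\Bigl(\frac1{\log d}\Bigr)\Bigr)\Phi(G).
\]
This confirms, with a sharp relative error, a relation between residual entropy and spanning tree entropy found experimentally by Isaev, McKay and Zhang. We obtain the same estimates for the number of Euler tours.
\end{abstract}

\section{Introduction}

A {\em pseudograph} may have loops and parallel edges. A loop contributes two incidences at its vertex and has two directions. An orientation is {\em Eulerian} if every vertex has as many incoming as outgoing incidences, and $\varepsilon(G)$ is the number of such orientations of $G$. Throughout the paper $d\ge4$ is even, $q=d-1$, and $G$ is $d$-regular with $n$ vertices.

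In his work on the residual entropy of ice, Pauling~\cite{Pau35} treated the conditions at different vertices as independent. This gives the estimate
\[
 S_d(n)=2^{-dn/2}\binom{d}{d/2}^n
\]
for $\varepsilon(G)$. Lieb and Wu~\cite{LW72} and Schrijver~\cite{Sch83} proved that it is always a lower bound. Exact counting is $\#\mathrm P$-complete~\cite{MW96}, and exact growth rates are known for only a few lattices~\cite{Lie67,Bax69}. It is therefore natural to ask how large the error in Pauling's estimate is, and which features of the graph govern it. In this paper we determine its order of magnitude for every regular graph.

\subsection{Cycles.}
Let $\ell_i(G)$ be the number of cycles of length $i$, where a loop has length one and a pair of parallel edges has length two. The {\em weighted cycle sum} is
\[
 \ell(G)=\sum_{i\ge1}\frac{\ell_i(G)}{(d-1)^i}.
\]
Srimani, Verstra\"ete and Yang~\cite[Theorem~1.1]{SVY} proved that
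\begin{equation}\label{eq:svy}
 \varepsilon(G)\ge\exp(\lambda\,\ell(G))\cdot S_d(n),\qquad \lambda=q\log(1+1/q)\ge\log 2 .
\end{equation}
They conjectured~\cite[Conjecture~3]{SVY} that the reverse inequality holds with some constant $c_d$ in place of $\lambda$. Our first theorem proves their conjecture.

\begin{theorem}\label{thm:cycles}
There is an absolute constant $C$ such that for every even $d\ge4$ and every $n$-vertex $d$-regular pseudograph $G$,
\[
 \varepsilon(G)\le\exp\bigl(C\log d\cdot\ell(G)\bigr)\cdot S_d(n).
\]
If $G$ is simple, then $\varepsilon(G)\le\exp(C\ell(G))\cdot S_d(n)$.
\end{theorem}

As observed in~\cite{SVY}, two vertices joined by $d$ parallel edges force $c_d\ge\log(\pi d/2)+o(1)$. So the factor $\log d$ has the right order.

Earlier bounds for fixed $d$ measure the error against $n$. Las Vergnas~\cite{LV90} proved $\log(\varepsilon(G)/S_d(n))=O_d(n/g)$ for girth $g$. Bencs, Borb\'enyi and Csikv\'ari~\cite{BBC24} showed that the error is $o(n)$ exactly when the graphs converge locally to the tree. For growing $d$, an error of $o(n)$ was obtained under additional hypotheses in~\cite{HIMZ}, and a solution for all simple regular graphs is reported in~\cite[Appendix~E.3]{OPB}. By contrast, $\ell(G)$ can be as small as $O(\log n)$, in which case Theorem~\ref{thm:cycles} determines $\varepsilon(G)$ to within a polynomial factor.

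\subsection{Spanning trees.}
Let $t(G)$ be the number of spanning trees of $G$. McKay~\cite{McK83} showed that its growth rate for locally tree-like $d$-regular graphs is
\begin{equation}\label{eq:sigma}
 \sigma_d=\frac{q^{q}}{(d^2-2d)^{d/2-1}}=\frac{d}{(1-1/q)^{d/2-1}(1+1/q)^{d/2}} .
\end{equation}
For connected $G$ we call
\[
 \Phi(G)=\log\bigl(\sigma_d^n/t(G)\bigr)
\]
the {\em tree deficit} of $G$. It is positive by Lemma~\ref{lem:phi}, and it can be computed from a determinant.

On the basis of extensive computations, Isaev, McKay and Zhang~\cite{IMZ} proposed the heuristic $\log(\varepsilon(G)/S_d(n))\approx\Phi(G)/2$. They proved an upper bound of $\Phi(G)/2+O(n)$, and in~\cite{IMZ2} an asymptotic formula for expanders of degree $d\gg\log^8n$. They also showed that the residual entropy is not a function of the spanning tree entropy, so no exact relation exists. We prove that their heuristic always has the right order, and that its relative error tends to zero with the degree, uniformly over all graphs.

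\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for every even $d\ge4$ and every connected $n$-vertex $d$-regular pseudograph $G$, the quantity $f=\log(\varepsilon(G)/S_d(n))$ satisfies
\begin{equation}\label{eq:main}
 \frac{\Phi(G)}{C}\le f\le C\,\Phi(G)
 \qquad\text{and}\qquad
 \Bigl|f-\frac{\Phi(G)}2\Bigr|\le\frac{C}{\log d}\,\Phi(G).
\end{equation}
\end{theorem}

The relative error $1/\log d$ cannot be improved. For $K_{d+1}$, McKay's formula~\cite{McK90} and Cayley's formula give $f-\Phi/2\to\frac12\log(\pi/2)$, while $\Phi\sim2\log d$. The ratio $f/\Phi$ can be close to $1/2$ even for small $d$. The known constants~\cite{Lie67,Bax69,SW00} give about $0.520$ for the square lattice and $0.508$ for the triangular lattice.

Theorem~\ref{thm:cycles} follows by applying Theorem~\ref{thm:main} and the next theorem to each component.

\begin{theorem}\label{thm:trees}
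There is an absolute constant $C$ such that $\Phi(G)\le C\log d\cdot\ell(G)$ for every connected $d$-regular pseudograph $G$ with $d\ge4$ even. If $G$ is simple, then $\Phi(G)\le C\ell(G)$.
\end{theorem}

\subsection{Euler tours.}
Pair up the $d$ incidences at every vertex. This can be done in $((d-1)!!)^n$ ways, and each choice partitions the edges into closed trails. Let $\et(G)$ be the number of choices which give a single trail. This is the number of Euler tours of $G$, up to starting point and direction. Computing it is $\#\mathrm P$-complete~\cite{BW05}. Asymptotic formulas are known for complete graphs~\cite{MR98} and for dense graphs with large algebraic connectivity~\cite{Isa11}. See~\cite{CC13} for random directed graphs.

\begin{theorem}\label{thm:tours}
Under the hypotheses of Theorem~\ref{thm:main}, the inequalities \eqref{eq:main} also hold for $f=\log\bigl(((d-1)!!)^n/\et(G)\bigr)$.
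\end{theorem}

In particular, choosing random pairings until they form an Euler tour takes $n^{O(1)}$ trials on average if and only if $\Phi(G)=O(\log n)$. Together with \eqref{eq:svy}, the theorems above give the following.

\begin{corollary}\label{cor:four}
For connected simple regular graphs of even degree $d\ge4$, the four quantities
\[
 \log\frac{\varepsilon(G)}{S_d(n)},\qquad \log\frac{((d-1)!!)^n}{\et(G)},\qquad \log\frac{\sigma_d^n}{t(G)},\qquad \ell(G)
\]
are within absolute constant factors of one another.
\end{corollary}

\subsection{Method and notation.}
As in~\cite{SVY}, we remove a vertex and join its neighbors by a random pairing. This gives exact recursions for $\varepsilon$ and $\et$. The main point is that the vertex can be chosen so that $\Phi$ is almost a martingale, with drift and variance $O((\Phi/n)^{4/3})$. Since the exponent exceeds one, the errors add up to $O(\Phi)$, however small $\Phi/n$ is at the start. Replacing an eliminated vertex by a sparse random graph is also the idea behind approximate Gaussian elimination~\cite{KS16,DPPR17}. Theorem~\ref{thm:trees} is proved separately, in Section~\ref{sec:walks}.

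From now on $G$ is connected, $\Phi=\Phi(G)$ and $\ell=\ell(G)$. The letter $C$ and the notation $O(\cdot)$ refer to absolute constants, which may change from line to line. For a matrix, $\|\cdot\|$ is the Frobenius norm.

\section{Counting walks and cycles}\label{sec:walks}

\subsection{Closed walks and spanning trees.}
Let $A$ be the adjacency matrix of $G$, in which a loop counts twice, and let $Q=A/d$. A walk is a sequence of directed edges, and a walk of length $k$ has {\em weight} $d^{-k}$. Thus the entry $p_k(u,v)$ of $Q^k$ is the total weight of the walks of length $k$ from $u$ to $v$. The {\em reduction} of a walk is obtained by repeatedly erasing an edge that is followed by its reverse, together with that reverse. A closed walk is {\em essential} if its reduction is nonempty.

Walks in $G$ lift to the $d$-regular tree. Let $\tilde p_k(i)$ be the $k$-step transition probability between two vertices at distance $i$ in this tree, and put $\tilde p_k=\tilde p_k(0)$ and $\rho=2\sqrt q/d\le d^{-1/10}$. We use the standard facts (see~\cite{McK83,Lyo05})
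\begin{equation}\label{eq:tree}
 \tilde p_k(i)\le\rho^k,\qquad \sum_{k\ge0}\tilde p_k(i)=\frac{q^{1-i}}{q-1},\qquad \sum_{k\ge1}\frac{\tilde p_k}{k}=\log\frac d{\sigma_d}.
\end{equation}
In particular $0\le\log(d/\sigma_d)\le\sum_{k\ge1}\tilde p_k=1/(d-2)$. The total weight of the essential closed walks of length $k$ is
\[
 T_k=\tr Q^k-n\tilde p_k .
\]

\begin{lemma}\label{lem:phi}
We have $\Phi\ge\frac12\log d$ and
\[
 \frac12\sum_{k\le n/2}\frac{T_k}{k}\le\Phi\le\sum_{k\le(dn)^6}\frac{T_k}{k}.
\]
\end{lemma}

\begin{proof}
Fix a vertex $o$, and let $Q_o$ be $Q$ with its row and column deleted. By the matrix-tree theorem, $\log t(G)=(n-1)\log d-\sum_k\tr(Q_o^k)/k$. The inessential closed walks of length $k$ which visit $o$ have weight at most $k\tilde p_k$, since each has a cyclic shift starting at $o$. So $\tr Q_o^k\ge(n-k)\tilde p_k+T_k^o$, where $T_k^o$ is the weight of the essential closed walks which avoid $o$. By \eqref{eq:tree},
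\[
 \Phi\ge\log d-\frac1{d-2}+\sum_k\frac{T^o_k}{k}\ge\frac12\log d+\sum_k\frac{T^o_k}{k}.
\]
A closed walk of length at most $n/2$ avoids at least half of the vertices. Averaging over $o$ gives both lower bounds.

Let $1=\mu_1>\mu_2\ge\dots\ge\mu_n$ be the eigenvalues of $Q$, so that $t(G)=n^{-1}\prod_{i\ge2}d(1-\mu_i)$. A unit eigenvector for $\mu_2$ has an entry of modulus at least $n^{-1/2}$ and an entry of the opposite sign. These are joined by a path with fewer than $n$ edges, so $1-\mu_2\ge1/(dn^2)$. Put $D=(dn)^3$ and $z=1-1/D$. Then $1-z\mu_i\le(1-\mu_i)(1+dn^2/D)$ for $i\ge2$, and hence
\[
 \sum_k\frac{T_kz^k}{k}\ge\log D-\sum_{i\ge2}\log(1-z\mu_i)-n\log\frac d{\sigma_d}
 \ge\Phi+\log\frac{D}{dn}-\frac{dn^3}{D}\ge\Phi+1 .
\]
Since $0\le T_k\le n$, the terms with $k>D^2$ contribute at most $n/D\le1$.
\end{proof}

We also need a standard bound on return probabilities.

\begin{lemma}\label{lem:return}
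For every vertex $v$ and every $s\ge1$, we have $p_{2s}(v,v)\le\max\{4/n,\,3d/\sqrt s\}$.
\end{lemma}

\begin{proof}
Let $g=p_{2s}(v,\cdot)$, and suppose $\mu=g(v)>4/n$. Fewer than $2/\mu<n/2$ vertices have $g>\mu/2$, whereas at least $n/2$ vertices can be reached from $v$ by walks of even length. So some sequence of at most $2/\mu$ two-step moves leads from $v$, through distinct vertices, to a vertex where $g\le\mu/2$. Each move has probability at least $d^{-2}$. The Cauchy--Schwarz inequality gives $\langle g,(I-Q^2)g\rangle\ge\mu^3/(8d^2)$. On the other hand, $y^{2s}(1-y^2)\le1/s$ on $[-1,1]$, so the spectral theorem gives $\langle g,(I-Q^2)g\rangle\le\mu/s$.
\end{proof}

\subsection{From walks to cycles.}
Call a closed walk at $u$ {\em elementary} if its reduction is a cycle through $u$, traversed once. Let $U_k$ be the total weight of the closed walks of length $k$ which become a cycle, traversed once, when backtracks are erased cyclically. Define
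\[
 c_k(u)=\sum_{F\ni u,\ |F|\le k}q^{-|F|},\qquad B_k=\{u:c_k(u)>k^{-6}\},
\]
where $F$ runs over cycles. Since $\sum_uc_k(u)\le k\ell$, we have $|B_k|\le k^7\ell$. Part~(3) of the next lemma adapts an argument from~\cite[Section~4.2]{SVY}.

\begin{lemma}\label{lem:elementary}
The following hold.
\begin{enumerate}
\item $T_k\le3k^2\ell$ for every $k\ge1$.
\item $\sum_kU_k/k\le3\ell$.
\item The essential closed walks of length $k$ which avoid $B_k$ have weight at most $U_k+9\ell/k^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:tree}, the closed walks at $u$ which reduce to a given cycle $F\ni u$, in either direction, have weight at most $3q^{-|F|}$. So the elementary closed walks at $u$ of length at most $k$ have weight at most $3c_k(u)$.

Every essential closed walk has an elementary closed subwalk. Indeed, consider the first initial segment whose reduction repeats a vertex. That reduction is a path followed by a cycle. The lift of the walk was at the end of this path at some earlier time, and the part of the walk between the two times is elementary.

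For (1), choose the starting time of the subwalk in at most $k$ ways, and then its base $u$ and the subwalk itself. The possible initial segments ending at $u$ have total weight $1$. Given one of them, the possible final segments have weight at most $1$. Hence $T_k\le3k\sum_uc_k(u)\le3k^2\ell$.

For (2), suppose a walk counted by $U_k$ reduces cyclically to $F$. At least $|F|$ of its $k$ cyclic shifts are elementary, one for each vertex of $F$. So $\sum_kU_k/k$ is at most the sum of $\text{weight}/|F|$ over all elementary closed walks, which is at most $3\ell$.

For (3), remove an elementary subwalk. If what remains is inessential, then the walk is counted by $U_k$. Otherwise the walk comes from an essential closed walk of length $i<k$ by inserting an elementary one at a vertex outside $B_k$, in one of at most $k$ places. By (1), these walks have weight at most $3k^{-5}\sum_{i<k}T_i\le9\ell/k^2$.
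\end{proof}

Long closed walks need not resemble cycles at all. The next lemma charges them to much shorter cycles. Put $\bar p_k=\max_vp_{2\lceil k/5\rceil}(v,v)$.

\begin{lemma}\label{lem:key}
There is an absolute constant $k_0$ such that for $k\ge k_0$ and $1\le j\le k/4$,
\[
 T_k\le U_k+2U_{2j}+C\ell\bigl(j^{-2}+j^8\bar p_k+k^{22}\rho^{2j}\bigr).
\]
\end{lemma}

\begin{proof}
Let $r=\lfloor k/2\rfloor$ and $V_1=\{v:p_{2r}(v,v)>k^{-20}\}$. For $k\ge k_0$ we have $\tilde p_{2r}\le k^{-20}/2$, so
\[
 |V_1|\le2k^{20}T_{2r}\le6k^{22}\ell .
\]
Write $e_v$ for the unit row vector at $v$. The number $\|e_vQ^s\|^2=p_{2s}(v,v)$ is nonincreasing in $s$.

First consider essential closed walks of length $k$ based outside $V_1$. Those which avoid $B_k$ are bounded by Lemma~\ref{lem:elementary}(3). Those which are at $u\in B_k$ at time $s$ have weight at most $\sum_{v\notin V_1}p_s(v,u)p_{k-s}(u,v)$. One of $s$ and $k-s$ is at least $r$. The corresponding factor is at most $\|e_vQ^r\|\le k^{-10}$, and the other factor sums to at most $1$. Summing over $u$ and $s$ gives at most $k^{-9}|B_k|\le\ell/k^2$. So the walks based outside $V_1$ contribute at most $U_k+10\ell/k^2$.

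Now write $Q^j=H+H'$, where $H$ records the walks which avoid $B_{2j}$ and $H'$ records the others. For $v\in V_1$,
\[
 p_k(v,v)\le\|e_vQ^r\|^2\le2\|e_vH\|^2+2\|e_vH'Q^{r-j}\|^2 .
\]
The number $\|e_vH\|^2$ is the weight of the closed walks at $v$ of length $2j$ which avoid $B_{2j}$. By \eqref{eq:tree} and Lemma~\ref{lem:elementary}(3), its sum over $V_1$ is at most $|V_1|\rho^{2j}+U_{2j}+9\ell/j^2$. Since $r-j\ge\lceil k/5\rceil$ and $H'$ has row sums at most $1$, the triangle inequality gives $\|e_vH'Q^{r-j}\|^2\le\bar p_k\sum_wH'(v,w)$. Finally, $Q$ is doubly stochastic, so $\sum_{v,w}H'(v,w)\le(j+1)|B_{2j}|\le Cj^8\ell$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:trees}.}
By Lemma~\ref{lem:phi} it suffices to bound the sum of $T_k/k$ over $k\le(dn)^6$. Enlarge $k_0$ to a sufficiently large absolute constant. The terms with $k<k_0$ contribute $O(\ell)$ by Lemma~\ref{lem:elementary}(1).

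Call $k\in[k_0,(dn)^6]$ {\em good} if $k>d^{100}$ or if $G$ is simple. Then $\bar p_k\le Ck^{-1/100}$. For $k>d^{100}$ this follows from Lemma~\ref{lem:return}, since $n\ge k^{1/6}/d\ge k^{1/10}$. For smaller $k$ and simple $G$ it follows from $\bar p_k\le1/d$. So for good $k$ and $k^{1/2000}\le j\le k^{1/1000}$, Lemma~\ref{lem:key} gives $T_k\le U_k+2U_{2j}+C\ell k^{-1/1000}$. Averaging over these $j$ with weights proportional to $1/j$, we get
\[
 \frac{T_k}{k}\le\frac{U_k}{k}+\frac{C}{k\log k}\sum_{k^{1/2000}\le j\le k^{1/1000}}\frac{U_{2j}}{j}+\frac{C\ell}{k^{1+1/1000}} .
\]
For each $j\ge2$, the sum of $1/(k\log k)$ over $j^{1000}\le k\le j^{2000}$ is $O(1)$. By Lemma~\ref{lem:elementary}(2), the good $k$ therefore contribute $O(\ell)$. This proves the theorem for simple graphs.

For $k_0\le k\le d^{100}$, apply Lemma~\ref{lem:key} with $j=11000$. Then $k^{22}\rho^{2j}\le1$ and $U_{2j}=O(\ell)$, so $T_k\le U_k+C\ell$. These $k$ contribute $O(\ell\log d)$. \qed

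\section{Linear algebra}\label{sec:linear}

\subsection{Splitting off a vertex.}
Choose independent uniform pairings of the incidences at all vertices, and let $X(G)$ be the number of closed trails they produce. The circuit-partition identity~\cite{LW72,LV83}, in the form~\cite[Eq.~(2.2)]{SVY}, states that $\varepsilon(G)=\EE(2^{X(G)})\cdot S_d(n)$. So the quantities in Theorems~\ref{thm:main} and~\ref{thm:tours} are
\[
 f_1(G)=\log\EE\bigl(2^{X(G)}\bigr),\qquad f_2(G)=-\log\PP(X(G)=1).
\]
Both are nonnegative. Below, $f$ denotes either one.

Suppose $n\ge2$. Let $v$ be a vertex with $a$ loops and $m=d-2a\ge2$ other incidences, and write $u_h$ for the far end of the edge with incidence $h$. Given a pairing $P$ of these $m$ incidences, form $G_P$ by deleting $v$ and adding an edge $u_hu_{h'}$ for each pair $\{h,h'\}$. This is a $d$-regular pseudograph on $n-1$ vertices. From now on $P$ is uniformly random.

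In a uniform pairing of all $d$ incidences at $v$, the two ends of a given loop are paired together with probability $1/(d-1)$. Otherwise we splice the loop out of its trail. In both cases a uniform pairing of the other $d-2$ incidences remains. Repeating this shows that $X(G)$ is distributed as $X(G_P)$ plus independent Bernoulli variables with means $1/(d-2j-1)$ for $0\le j<a$. Hence
\[
 e^{f_1(G)}=e^{\gamma_1}\EE\bigl(e^{f_1(G_P)}\bigr),\qquad e^{-f_2(G)}=e^{-\gamma_2}\EE\bigl(e^{-f_2(G_P)}\bigr),
\]
where $\gamma_1=\sum_{j<a}\log\frac{d-2j}{d-2j-1}$ and $\gamma_2=\sum_{j<a}\log\frac{d-2j-1}{d-2j-2}$. Put $\beta=\log(d/m)\ge0$, and let $\gamma$ be the $\gamma_i$ belonging to $f$. Since $\gamma_1+\gamma_2=\beta$ and $\gamma_2-\gamma_1=-\sum_{j<a}\log(1-(d-2j-1)^{-2})$, we have
\begin{equation}\label{eq:gamma}
 |\gamma-\beta/2|\le C\min\{1/m,\ a/m^2\}.
\end{equation}
If every $G_P$ is connected, then the two recursions and Jensen's inequality give
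\begin{equation}\label{eq:step}
 s f(G)\le s\gamma+\log\EE\bigl(e^{sf(G_P)}\bigr)\qquad\text{for }s=\pm1 .
\end{equation}

We now compute $t(G_P)$. Let $L=dI-A$ be the Laplacian and $L^+$ its pseudoinverse. Let $M$ be the $m\times n$ matrix whose row $h$ is $e_{u_h}$, and let $\Pi$ be the orthogonal projection of $\mathbb R^m$ onto $\one^\perp$. Identify $P$ with its permutation matrix, and put
\[
 \Gamma=\Pi ML^+M^T\Pi\succeq0 .
\]

\begin{lemma}\label{lem:det}
We have $m\,t(G_P)/t(G)=\det(I-\Gamma P)\le\exp(-\tr\Gamma P)$.
\end{lemma}

\begin{proof}
Fix $o\ne v$, and delete its row and column from every Laplacian. Also delete columns $o$ and $v$ from $M$. Let $L'$ be the Laplacian of $G-v$. The Schur complement of the entry $(v,v)$ in $L$ is $L_0=L'+M^T\Pi M$, so $t(G)=m\det L_0$. The matrix $L_0^{-1}$ is a block of the inverse of the reduced Laplacian, and that inverse defines the same quadratic form as $L^+$ on vectors with sum zero. So $\Gamma=\Pi ML_0^{-1}M^T\Pi$.

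The Laplacian of $G_P$ is $L'+M^T(I-P)M=L_0-M^T\Pi P\Pi M$. The identity follows from $\det(I-UV)=\det(I-VU)$. Since this Laplacian is positive semidefinite, the eigenvalues of $\Gamma P$ are real and at most $1$, which gives the inequality.
\end{proof}

\begin{lemma}\label{lem:moments}
If $Y$ is a symmetric $m\times m$ matrix with $Y\one=0$, then $\EE(\tr YP)=-\tr Y/(m-1)$ and
\[
 \EE\bigl((\tr YP)^2\bigr)+\bigl|\EE(\tr YPYP)\bigr|\le\frac Cm\bigl(\|Y\|^2+(\tr Y)^2\bigr).
\]
\end{lemma}

\begin{proof}
The first claim holds because $\EE(P_{ij})=1/(m-1)$ for $i\ne j$. The product $P_{ij}P_{kl}$ has mean $1/(m-1)$ if $\{i,j\}=\{k,l\}$ has two elements. It has mean $1/((m-1)(m-3))$ if the four indices are distinct, and mean zero otherwise. Terms of the first kind satisfy the stated bound in both expectations. Terms of the second kind give $1/((m-1)(m-3))$ times the sum of $Y_{ij}Y_{kl}$ over distinct $i,j,k,l$. Expand this sum by inclusion--exclusion over coincidences of indices. A term in which some index occurs only once vanishes, since $Y\one=0$. Each remaining term is at most $\|Y\|^2$ or $(\tr Y)^2$ in modulus.
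\end{proof}

\subsection{An estimate with additive error.}
We first prove a bound for large $d$ which has an error proportional to $n$. This error will be removed in Section~\ref{sec:proof}.

\begin{lemma}\label{lem:additive}
For all sufficiently large $d$,
\[
 \Bigl|f(G)-\frac\Phi2\Bigr|\le\frac{C\Phi}{\log d}+\frac{Cn}{d}.
\]
\end{lemma}

\begin{proof}
Put $\Psi(G)=\log(d^n/t(G))$, so that $0\le\Psi-\Phi\le2n/d$. We show by induction on $n$ that
\begin{equation}\label{eq:lowerpsi}
 f(G)\ge\kappa\Psi(G)-C_1n/d,\qquad \kappa=\tfrac12-C_1/\log d,
\end{equation}
where $C_1$ is a large absolute constant and $d$ is so large that $\kappa\ge0$. For $n=1$ we have $\Psi=\log d$, and removing the loops as above gives $f\ge\frac12\log(d/2)$.

Let $n\ge2$. Choose a vertex $v$ whose expected degree in a uniform spanning tree is less than $2$. Then $G-v$ is connected, and so is every $G_P$. By Kirchhoff's theorem, this expected degree is $\sum_h(e_{u_h}-e_v)L^+(e_{u_h}-e_v)^T$. This sum is at least $\tr\Gamma$, because $\Pi M=\Pi(M-\one e_v)$. Hence $\|\Gamma\|$ and $|\tr\Gamma P|$ are at most $2$, and Lemma~\ref{lem:moments} gives $\log\EE(e^{-\kappa\tr\Gamma P})\le C/m$. By Lemma~\ref{lem:det}, $\Psi(G_P)\ge\Psi(G)-\beta+\tr\Gamma P$. Now \eqref{eq:step} with $s=-1$, the induction hypothesis and \eqref{eq:gamma} give
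\[
 f(G)\ge\kappa\Psi(G)-\frac{C_1n}{d}+\Bigl(\frac{C_1\log(d/m)}{\log d}+\frac{C_1}{d}-\frac Cm\Bigr).
\]
The bracket is nonnegative when $C_1$ is large, as one checks separately for $m\ge d/2$, for $\sqrt d\le m<d/2$ and for $m<\sqrt d$. This proves \eqref{eq:lowerpsi}.

For the upper bound we use the BEST theorem~\cite{AB51}. An Eulerian orientation $O$ has $t(O)((d/2-1)!)^n$ directed Euler tours, where $t(O)$ is the determinant of its reduced Laplacian. That matrix has symmetric part $L/2$, and adding a skew-symmetric matrix to a positive definite one does not decrease the determinant. So $t(O)\ge t(G)/2^{n-1}$, as observed in~\cite[Theorem~3.6]{BCMTTT}. Each Euler tour has two directions, and $\varepsilon(G)((d/2)!)^n=e^{f_1}((d-1)!!)^n$. Summing over $O$ gives $e^{-f_2}\ge e^{f_1}t(G)/d^n$, that is,
\[
 f_1(G)+f_2(G)\le\Psi(G).
\]
Applying \eqref{eq:lowerpsi} to one of $f_1,f_2$ now bounds the other above by $(1-\kappa)\Psi+C_1n/d$.
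\end{proof}

\subsection{Choosing a vertex.}
The next lemma is the main step of the proof.

\begin{lemma}\label{lem:vertex}
There is an absolute constant $x_0>0$ with the following property. If $x=\Phi/n\le x_0$, then $G$ has a vertex $v$ with $a\le5dx$ loops such that every $G_P$ is connected and
\[
 \Phi(G_P)=\Phi(G)-\beta+\xi,
\]
where the random variable $\xi$ satisfies
\begin{equation}\label{eq:xi}
 |\xi|\le C,\qquad |\EE(\xi)|+\EE(\xi^2)\le Cx^{4/3}.
\end{equation}
If also $x<1/(5d)$, then $|\xi|\le C_dx\log(1/x)$ and $|\EE(\xi)|\le C_dx^2\log^2(1/x)$, where $C_d$ depends only on $d$.
\end{lemma}

\begin{proof}
Let $J$ be the least even integer with $(\sqrt3/2)^J\le x$. Then $\rho^J\le x$ and $J=O(\log(1/x))$. By Lemma~\ref{lem:phi} we have $n\ge1/(2x)$, so $J+1\le n/2$ when $x_0$ is small. The same lemma then gives
\begin{equation}\label{eq:short}
 T_1\le2\Phi,\qquad \sum_{k\le J+1}T_k\le CJ\Phi .
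\end{equation}

We first show that $\Gamma$ is close to $\Pi/q$ for some $v$. On vectors with sum zero,
\[
 L^+=\frac1d\sum_{0\le k<J}Q^k+\frac1d\,R,\qquad R=Q^J(I-Q)^+\succeq0 .
\]
Fix any vertex $v$, and for the moment consider all $d$ of its incidences, with $u_h=v$ for loops. Let $M_v$ and $\Pi_v$ be the corresponding versions of $M$ and $\Pi$. Let $N_k(h,h')\in[0,1]$ be the weight of the walks of length $k$ from $u_h$ to $u_{h'}$ which, together with the edges at $h$ and $h'$, form an essential closed walk at $v$. Lifting to the tree shows that
\[
 p_k(u_h,u_{h'})=N_k(h,h')+\begin{cases}\tilde p_k(0)&\text{if }h=h',\\ \tilde p_k(2)&\text{if }h\ne h'.\end{cases}
\]
Put $N=d^{-1}\sum_{k<J}N_k$ and $R_v=d^{-1}\Pi_vM_vRM_v^T\Pi_v$. Since $\sum_vM_v^T\Pi_vM_v=d(I-Q^2)$, summing over $v$ gives
\begin{gather*}
 \sum_va=\frac d2\,T_1,\qquad \sum_v\tr N=\sum_{1\le k<J}T_k,\qquad \sum_v\frac1d\sum_{h,h'}N(h,h')=\sum_{0\le k<J}T_{k+2},\\
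 \sum_v\tr R_v=\tr\bigl(R(I-Q^2)\bigr)\le2\tr Q^J\le2T_J+2n\rho^J .
\end{gather*}
Choose $v$ at which each of these four nonnegative summands is at most five times its average. By \eqref{eq:short},
\[
 a\le5dx,\qquad \tr N+\frac1d\sum_{h,h'}N(h,h')+\tr R_v\le CJx .
\]
In particular $m\ge d/2$. The entries of $N$ lie in $[0,J/d]$, so $\|N\|^2\le CJ^2\min\{x,d^2x^2\}$.

Now restrict to vectors with sum zero supported on the $m$ non-loop incidences. On this space the terms coming from the tree act as the scalar
\[
 \frac1d\sum_{k<J}\bigl(\tilde p_k(0)-\tilde p_k(2)\bigr)=\frac1q+O\Bigl(\frac xd\Bigr),
\]
by \eqref{eq:tree}. So $Y=\Gamma-\Pi/q$ is the sum of the compressions of $N$ and $R_v$ and an $O(x/d)$ multiple of $\Pi$. Since $R_v\succeq0$, we obtain
\begin{equation}\label{eq:Y}
 |\tr Y|\le CJx,\qquad \|Y\|^2\le CJ^2\min\{x,d^2x^2\}.
\end{equation}

On $\one^\perp$ we have $P^2=I$, so
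\[
 I-\Gamma P=(I-Z)(I-P/q),\qquad Z=\frac{Y(P+I/q)}{1-q^{-2}} .
\]
On this space $P$ has eigenvalues $1$ and $-1$ with multiplicities $m/2-1$ and $m/2$. Also $\|Z\|\le\frac32\|Y\|\le\frac12$ when $x_0$ is small. By Lemma~\ref{lem:det}, $t(G_P)>0$, so $G_P$ is connected. The same lemma and \eqref{eq:sigma} give $\Phi(G_P)=\Phi(G)-\beta+\xi$ with
\[
 \xi=a\log(1-q^{-2})-\log\det(I-Z)=\tr Z+\tfrac12\tr Z^2+O\bigl(\|Y\|^3+a/d^2\bigr).
\]
If $a\ge1$, then $1/d\le5x$. So $a/d^2\le25x^2$ in every case. By Lemma~\ref{lem:moments},
\begin{gather*}
 \EE(\tr Z)=\frac{\tr Y}{1-q^{-2}}\Bigl(\frac1q-\frac1{m-1}\Bigr)=O\Bigl(\frac a{d^2}\Bigr),\\
 \EE\bigl((\tr Z)^2\bigr)+\bigl|\EE(\tr Z^2)\bigr|\le\frac Cd\bigl(\|Y\|^2+(\tr Y)^2\bigr).
\end{gather*}
Since $\min\{x/d,dx^2\}\le x^{3/2}$, these estimates and \eqref{eq:Y} give
\[
 |\EE(\xi)|+\EE(\xi^2)\le CJ^3x^{3/2}\le Cx^{4/3}.
\]
Moreover $\Gamma\succeq0$ and $\tr\Gamma=(m-1)/q+\tr Y\le2$. So $Y$ has trace norm at most $3$, which gives $|\tr Z|\le C$ and $|\xi|\le C$. This proves \eqref{eq:xi}.

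Finally, if $x<1/(5d)$, then $a=0$. Hence $\EE(\tr Z)=0$ and $\xi=\tr Z+O(\|Y\|^2)$. The last two bounds follow from $\|Y\|\le CdJx$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:tours}}\label{sec:proof}

\subsection{Removing an additive error.}
Fix $d$, $f\in\{f_1,f_2\}$ and $s\in\{1,-1\}$. The choice $s=1$ will give upper bounds and $s=-1$ lower bounds. Say that $(K,b)$ is {\em valid} if $K\ge0$, $s(K-\frac12)\ge0$, and
\[
 s\bigl(f(G)-K\Phi(G)\bigr)\le b\,|V(G)|
\]
for every connected $d$-regular pseudograph $G$. Our aim is to find a valid pair with $b=0$.

For $x\le x_0$, let $\Lambda(K,x)$ be the supremum of
\[
 s(\gamma-\beta/2)+\log\EE\bigl(e^{sK\xi}\bigr)
\]
over all $G$ with $\Phi(G)/|V(G)|\le x$, using the vertex given by Lemma~\ref{lem:vertex}. That lemma and \eqref{eq:gamma} give
\begin{equation}\label{eq:L1}
 \Lambda(K,x)\le Cx^{4/3}\qquad(0\le K\le1).
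\end{equation}
Let $x_d=\min\{x_0,1/(6d)\}$. For $x\le x_d$ the chosen vertex has no loops, so $\gamma=\beta=0$, and
\begin{align}
 \Lambda(K,x)&\le CKx^{4/3} &&(0\le K\le1),\label{eq:L2}\\
 \Lambda(K,x)&\le A_d\bigl(Kx\log(1/x)\bigr)^2 &&(K\ge1),\label{eq:L3}
\end{align}
where $A_d$ depends only on $d$. Here \eqref{eq:L3} uses Hoeffding's inequality $\log\EE(e^{sK\xi})\le sK\EE(\xi)+\frac12K^2\max\xi^2$.

\begin{lemma}\label{lem:improve}
Suppose $(K,b)$ is valid and $0<x\le x_0$.
\begin{enumerate}
\item Let $0<b'\le b$ and $K'=K+s(b-b')/x$. If $K'\ge0$ and $\Lambda(K',x)\le b'$, then $(K',b')$ is valid.
\item Let $b>0$ and $K^*=K+2sb/x\ge0$. Suppose that $\Lambda(K',y)\le\frac b{16}(y/x)^{4/3}$ for all $y\le x$ and all $K'$ between $K$ and $K^*$. Then $(K^*,0)$ is valid.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1) by induction on $n$. If $\Phi\ge xn$, which is always so for $n=1$, then
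\[
 s(f-K'\Phi)=s(f-K\Phi)-(b-b')\Phi/x\le b'n .
\]
Otherwise take the vertex from Lemma~\ref{lem:vertex}. By \eqref{eq:step} and the induction hypothesis,
\begin{align*}
 sf(G)&\le s\gamma+sK'(\Phi-\beta)+b'(n-1)+\log\EE\bigl(e^{sK'\xi}\bigr)\\
 &\le sK'\Phi+b'(n-1)+\Lambda(K',x)-s(K'-\tfrac12)\beta\ \le\ sK'\Phi+b'n .
\end{align*}

For (2), apply (1) for $i=0,1,2,\dots$, with $8^{-i}x$ in place of $x$, to pass from $16^{-i}b$ to $16^{-i-1}b$. Step $i$ moves the first coordinate by at most $2^{-i}b/x$, so it stays between $K$ and $K^*$. The hypothesis on $\Lambda$ is exactly what each step requires. Now let $i\to\infty$.
\end{proof}

\subsection{Large degrees.}
Let $d\ge d_0$, where $d_0$ is a large absolute constant. By Lemma~\ref{lem:additive}, the pair
\[
 K=\frac12+\frac{sC_2}{\log d},\qquad b=\frac{C_2}{d}
\]
is valid for a large absolute constant $C_2$. Take $x=d^{-3/4}$. By \eqref{eq:L1}, for $y\le x$ and $0\le K'\le1$ we have
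\[
 \Lambda(K',y)\le\frac Cd\Bigl(\frac yx\Bigr)^{4/3}\le\frac b{16}\Bigl(\frac yx\Bigr)^{4/3}.
\]
So Lemma~\ref{lem:improve}(2) shows that $(K+2sC_2d^{-1/4},0)$ is valid. Taking $s=\pm1$ gives $|f-\Phi/2|\le C\Phi/\log d$. For $d_0$ large enough, this implies all of \eqref{eq:main} for $d\ge d_0$.

It remains to show, for each of the finitely many $d<d_0$, that $f$ lies between two positive multiples of $\Phi$. For the rest of this section $d$ is fixed.

\subsection{The upper bound for fixed degree.}
Let $s=1$. We have $X(G)\le dn/2$ and $\et(G)\ge1$, so $f\le b_*n$ for some $b_*=b_*(d)$. Put $\theta=(24\sqrt{A_d})^{-1}$. We first show that $(2^i,4\theta^2/i^2)$ is valid for some $i\ge i_0$, where $i_0=i_0(d)$ is large.

Start with the valid pair $(2^{i_0},b_*)$. Suppose $(2^i,b_i)$ is valid with $4\theta^2/i^2\le b_i\le b_*$, and put
\[
 x=\frac{\theta\sqrt{b_i}}{i\,2^i},\qquad b_{i+1}=b_i-\frac{\theta\sqrt{b_i}}{i}\ge\frac{b_i}{2}.
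\]
Since $i_0$ is large, we have $x\le x_d$ and $\log(1/x)\le i$. By \eqref{eq:L3},
\[
 \Lambda(2^{i+1},x)\le4A_d\theta^2b_i\le b_{i+1}.
\]
So $(2^{i+1},b_{i+1})$ is valid by Lemma~\ref{lem:improve}(1). Also $\sqrt{b_{i+1}}\le\sqrt{b_i}-\theta/(2i)$. The harmonic series diverges, so eventually $b_i<4\theta^2/i^2$, as claimed.

For this $i$ put $K=2^i$, $b=4\theta^2/i^2$ and $x=b/K$. Again $x\le x_d$ and $\log(1/x)\le i$. The function $y^{1/3}\log(1/y)$ is increasing on $(0,x]$. So for $y\le x$ and $K\le K'\le3K$, inequality \eqref{eq:L3} gives
\[
 \Lambda(K',y)\le9A_d\,b^2i^2\Bigl(\frac yx\Bigr)^{4/3}=36A_d\theta^2\,b\Bigl(\frac yx\Bigr)^{4/3}=\frac b{16}\Bigl(\frac yx\Bigr)^{4/3}.
\]
By Lemma~\ref{lem:improve}(2), $f\le3K\Phi$ for every connected $G$.

\subsection{The lower bound for fixed degree.}
For $f_1$, the bound follows from \eqref{eq:svy} and Theorem~\ref{thm:trees}. So let $f=f_2$ and $s=-1$, and fix a small $x\le x_d$.

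Suppose first that $\Phi\ge xn/4$. By Theorem~\ref{thm:trees}, $\ell\ge cn$ for some $c=c(d,x)>0$. A cycle $F$ is one of the $X(G)$ closed trails with probability $q^{-|F|}$, and at most $dn/(2g)$ of these trails are longer than $g$. Taking $g=\lceil d/c\rceil$, we see that the cycles of length at most $g$ contribute at least $cn/2$ to $\ell$. Each vertex lies on a bounded number of such cycles, so $c'n$ of them are pairwise vertex-disjoint, where $c'=c'(d,x)>0$. These cycles occur as trails independently, and none occurs when $X(G)=1$. Hence $\PP(X(G)=1)\le(1-q^{-g})^{c'n}$. Since $\Phi\le n\log d$, we get $f\ge\kappa\Phi$ for some $\kappa=\kappa(d,x)\in(0,\frac12]$.

If $\Phi<xn/4$, then $f\ge0\ge\kappa\Phi-\kappa xn/4$. So $(\kappa,b)$ is valid with $b=\kappa x/4$. By \eqref{eq:L2}, for $y\le x$ and $0\le K'\le\kappa$,
\[
 \Lambda(K',y)\le C\kappa x^{4/3}\Bigl(\frac yx\Bigr)^{4/3}\le\frac b{16}\Bigl(\frac yx\Bigr)^{4/3},
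\]
provided $x$ was chosen with $64Cx^{1/3}\le1$. Lemma~\ref{lem:improve}(2) gives $f\ge\kappa\Phi/2$ for every connected $G$.

This completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:tours}. Theorem~\ref{thm:cycles} follows from Theorems~\ref{thm:main} and~\ref{thm:trees}, because $\log(\varepsilon(G)/S_d(n))$ and $\ell(G)$ are both additive over components. \qed

\section{Concluding remarks}

$\bullet$ The constants in our proofs are very large. In particular, they do not give Schrijver's conjecture~\cite{Sch83} that disjoint unions of cliques have the most Eulerian orientations among simple graphs with given degrees.

$\bullet$ Theorem~\ref{thm:main} shows that $\log(\varepsilon(G)/S_d(n))\sim\Phi(G)/2$ as $d\to\infty$. We expect the same for fixed $d$ as the girth tends to infinity, but we have not proved it. An isolated cycle of weight $w=q^{-i}$ contributes $\log(1+w)$ to the left side and $-\log(1-w)$ to the right side. These agree only to first order, and splitting off vertices eventually makes long cycles short.

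$\bullet$ For irregular Eulerian graphs the natural cycle sum is $\sum_F\prod_{v\in F}(d_v-1)^{-1}$. This is the expected number of cycles among the closed trails of a random pairing, so Jensen's inequality gives a lower bound analogous to \eqref{eq:svy}. It would be interesting to prove the converse with a factor $O(\log\Delta)$, where $\Delta$ is the maximum degree.

\end{document}
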